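\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,stmaryrd,braket}

\title{The Complexity of Bayesian Inference in Quantum Programs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand*{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand*{\PP}{\mathsf{PP}}
\newcommand*{\BPPP}{\mathsf{BP}\cdot\mathsf{PP}}
\newcommand*{\BQP}{\mathsf{BQP}}
\newcommand*{\GapP}{\mathsf{GapP}}
\newcommand*{\poly}{\mathrm{poly}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\bits}{\{0,1\}}

\begin{document}
\maketitle

\begin{abstract}
A quantum program with observations describes a posterior distribution. By a theorem of Aaronson, deciding one biased bit of this posterior captures the class $\PP$. This paper shows that for loop-free programs, and up to coin tosses, the rest of the posterior is no harder. A single round of non-adaptive $\PP$ queries suffices to sample approximately from any positive power of the posterior and to estimate its normalising constant. Inference in any constant number of stages therefore captures exactly $\BPPP$. We apply this to Aaronson's question from 2005 whether quantum computation with the measurement rule $|\psi|^p$, $p\neq2$, has the power of $\PP$. For every efficiently approximable $p>0$ we lower the upper bound from $\mathsf{PSPACE}$ to $\BPPP$, so the answer is yes under a standard derandomisation hypothesis. We also prove that the answer is no relative to an oracle unless $p$ is an even integer.
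\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Conditioning lets a programmer discard the runs that disagree with an observation and study the runs that remain. Gehnen, Unruh and Katoen \cite{guk} added an ``observe'' statement to the quantum while-language and gave a weakest precondition calculus for the resulting conditional probabilities. Their calculus determines the posterior of a program. Anyone who wants to automate it also needs to know how hard the posterior is to compute with.

For a single yes/no question about a loop-free program the answer is known: it is $\PP$, by Aaronson's theorem $\mathsf{PostBQP}=\PP$ \cite{postbqp}. Bayesian inference usually asks for more. One draws samples, estimates entropies, or measures the distance between the posteriors of an implementation and a specification. One also \emph{tempers} a posterior, that is, raises its probabilities to a power $\beta$ and normalises again.

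These tasks look harder than $\PP$. The usual sampler fixes one bit after another, so its queries are adaptive. The other tasks involve a sum, over exponentially many outcomes, of a non-polynomial function of the probabilities. Because of interference, each single probability is already $\PP$-hard to approximate. A direct use of approximate counting thus places an $\mathsf{NP}$ oracle on top of a $\PP$ oracle.

Aaronson met the same obstacle. He defined $\BQP_p$ by letting a measurement return $x$ with probability proportional to $|\alpha_x|^p$, where $\alpha_x$ is the amplitude of $x$. This is tempering with $\beta=p/2$. He proved $\PP\subseteq\BQP_p\subseteq\mathsf{PSPACE}$ for $p\neq2$ and $\BQP_p=\PP$ for $p=4,6,8,\dots$, and asked whether equality holds for all $p\ne2$.

We show that coin tosses remove the obstacle, and that relative to an oracle they are needed.

\paragraph*{Related Work}

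For classical circuits, approximate counting and sampling are possible with an $\mathsf{NP}$ oracle \cite{stockmeyer,jvv}, and isolation \cite{vv} makes the search for a witness non-adaptive \cite{bcgl}. For quantum circuits, \cite{cavalar} samples conditional distributions with many classical queries to $\PP$, and \cite{irani} prepares $\mathsf{QMA}$ witnesses with one \emph{quantum} query to $\PP$. If only conditional marginals can be queried, a sampler for $n$ bits with polynomially many queries needs $\widetilde\Omega(n^{1/3})$ rounds \cite{agr}. Our queries are classical, but they are not marginals.

We multiply each weight by a heavy-tailed random number and look for the largest product. This idea is precision sampling from streaming algorithms \cite{ako,jst}, and it is related to integration by hashing and optimisation \cite{ermon}. What we add is that the winner can be read off from the signs of power sums, which are $\PP$ questions.

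A preprint \cite{bebel} claims $\BQP_p=\PP$ for integers $p>2$, in a model with one accepting configuration. Theorem~\ref{th:separation} shows that no relativising argument gives this for Aaronson's class and odd $p$. Its proof uses two distributions with equal moments, a technique that also separates even from non-even norms in statistics \cite{lns}. The case $p=1$ can alternatively be derived from \cite{bouland} and Section~\ref{sec:compare}.

\paragraph*{Main Contributions}

\begin{itemize}
\item One round of counting: every tempered posterior can be sampled approximately, and its normalising constant estimated, with one round of classical $\PP$ queries (Theorem~\ref{th:oneRound}).

\item An exact characterisation: for every rational $\beta>0$ and every constant number of stages, inference from quantum programs decides exactly the languages in $\BPPP$ (Theorem~\ref{th:staged}).

\item Aaronson's question: $\BQP_p\subseteq\BPPP$ for all efficiently approximable $p>0$ (Theorem~\ref{th:upper}). For $p\ne 2$, the classes $\BQP_p$ and $\PP$ coincide unconditionally once both are given coins or advice. They coincide as they stand under a derandomisation hypothesis (Corollary~\ref{cor:equal}).

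\item A matching barrier: for $p\neq2$, the equality $\BQP_p=\PP$ holds relative to all oracles if and only if $p$ is an even integer (Theorem~\ref{th:separation}).
\end{itemize}

\paragraph*{Structure}

Section~\ref{sec:preliminaries} collects the facts that we use, and Section~\ref{sec:programs} defines programs and their posteriors. The main results are in Section~\ref{sec:inference}, on inference, and Section~\ref{sec:pnorm}, on $\BQP_p$. Section~\ref{sec:example} gives two examples and Section~\ref{sec:conclusion} concludes. Proofs that are not given in the text are in Appendix~\ref{sec:app}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Counting Classes}

A function is in $\GapP$ if it is the number of accepting minus the number of rejecting paths of a nondeterministic polynomial-time machine. $\GapP$ contains the integer functions computable in polynomial time. It is closed under subtraction, under uniform sums of exponentially many terms and under uniform products of polynomially many factors \cite{ffk}. A language is in $\PP$ iff it has the form $\{u\mid g(u)>0\}$ with $g\in\GapP$.

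A language $L$ is in $\BPPP$ if there are $B\in\PP$ and a polynomial $r$ such that for all $u$,
\[
\Pr_{y\in\bits^{r(|u|)}}\bigl[(u,y)\in B\iff u\in L\bigr]\geq 2/3 .
\]
A \emph{round} of queries is a list of queries, all written down before any is answered. We use the following results.

\begin{proposition}
\label{prop:known}
\begin{enumerate}
\item \emph{\cite{fr}} A language decided in deterministic polynomial time with a constant number of rounds of $\PP$ queries is in $\PP$.
\item \emph{\cite{postbqp}} Let $B\in\PP$ and $\gamma>0$. From $u$ one can compute in polynomial time a postselected circuit of $X$, Hadamard and Toffoli gates whose postselection has positive probability and whose conditional output tells whether $u\in B$ with error at most $\gamma$.
\item \emph{\cite{to}} Relative to every oracle, $\mathsf{PH}\subseteq\BPPP$.
\item \emph{\cite{kvm}} Assume the hypothesis
\begin{quote}
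\emph{(H)} some language in $\mathsf{DTIME}(2^{O(n)})$ requires, for all large $n$, size $2^{\Omega(n)}$ on circuits with oracle gates for a $\PP$-complete language.
\end{quote}
Then there is a generator with seed length $O(\log m)$, computable in time $\poly(m)$, that fools such circuits of size $m$ with error at most $1/10$.
\end{enumerate}
\end{proposition}

Under (H) we have $\BPPP=\PP$: take the majority over all seeds and apply item~1.

\subsection{Polynomials}

Markov's inequality states that a real polynomial $Q$ of degree at most $d$ satisfies $\max_I|Q'|\leq (d^2/R)\max_I|Q|$ on every interval $I$ of length $2R$. It has the following standard consequence \cite{ez}.

\begin{lemma}
\label{lem:grid}
Let $\deg Q\le d$, and let $I$ be a closed interval of length $2R$ with $R\geq2d^2$. Suppose that every point of $I$ is within distance $1$ of a point of $I$ at which $|Q|\leq C$. Then $|Q^{(i)}|\leq 2C(d^2/R)^i$ on $I$ for all $i\geq0$.
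\end{lemma}
\begin{proof}
By the mean value theorem, $\max_I|Q|\leq C+\frac12\max_I|Q|$. Now apply Markov's inequality $i$ times.
\end{proof}

We also use \emph{symmetrisation} \cite{mp}: the average of a polynomial of degree at most $d$ over all vectors in $\bits^N$, or in $\{\pm1\}^N$, with coordinate sum $z$ is a polynomial of degree at most $d$ in $z$.

\section{Quantum Programs and Their Posteriors}
\label{sec:programs}

\subsection{Syntax}

We consider the loop-free programs of \cite{guk} over qubits:
\[
S::=\mathbf{skip}\mid q:=0\mid \bar q:=U\bar q\mid \mathbf{observe}\,(q,O)\mid S_1;S_2\mid \mathbf{if}\ M[q]=1\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0
\]
where
\begin{itemize}
\item $U$ is one of the gates $X$, $H$, CNOT and Toffoli,
\item $O$ is $\ket0\!\bra0$ or $\ket1\!\bra1$,
\item $M=\{M_0,M_1\}$ is the measurement in the computational basis.
\end{itemize}
Each program comes with an output register of $n\geq1$ qubits. Loops with a polynomial bound on their number of iterations are covered by unrolling.

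\subsection{Semantics}

We need only the part of the semantics that describes runs satisfying all observations:
\begin{align*}
\sem{\mathbf{skip}}(\rho)&=\rho, &
\sem{q:=0}(\rho)&=\textstyle\sum_{i\in\bits}\ket0\!\bra i_q\,\rho\,\ket i\!\bra0_q,\\
\sem{\bar q:=U\bar q}(\rho)&=U\rho U^\dagger, &
\sem{\mathbf{observe}\,(q,O)}(\rho)&=O\rho O,\\
\sem{S_1;S_2}(\rho)&=\sem{S_2}(\sem{S_1}(\rho)), &
\sem{\mathbf{if}\dots}(\rho)&=\textstyle\sum_{i\in\bits}\sem{S_i}(M_i\rho M_i).
\end{align*}
The weakest precondition is determined by $tr(qwp\sem S(P)\rho)=tr(P\sem S(\rho))$. Without loops it equals the weakest liberal precondition.

\begin{definition}
Let $\rho_0$ be the all-zero state, and let $P_x$ project onto the value $x\in\bits^n$ of the output register. The \emph{weight} of $x$ is $L_S(x)=tr(qwp\sem S(P_x)\rho_0)$. The program is \emph{feasible} if some weight is positive. For a feasible program and $\beta>0$, the \emph{$\beta$-posterior} is
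\[
\pi_{S,\beta}(x)=\frac{L_S(x)^\beta}{\sum_y L_S(y)^\beta}.
\]
\end{definition}

For $\beta=1$ the denominator is the probability that no observation is violated. So $\pi_{S,1}(x)$ is the conditional probability that \cite{guk} reads off from $qcwp\sem S(P_x,\mathbf I)$.

\begin{lemma}
\label{lem:gap}
Let $h(S)$ be the number of occurrences of $H$ in $S$. The function $w(S,x)=2^{h(S)}L_S(x)$ is in $\GapP$.
\end{lemma}
\begin{proof}
This is a sum over paths as in \cite{fortnowRogers}, see Appendix~\ref{app:inference}.
\end{proof}

\section{Inference with One Round of Counting}
\label{sec:inference}

The argument uses nothing about programs beyond Lemma~\ref{lem:gap}. Fix a non-negative $\GapP$ function $w(u,x)$, where $x\in\bits^n$ and $n$ is part of the input $u$, in unary. We drop $u$ from the notation and assume that $w$ is not identically zero. Let $\beta=a/b$ with positive integers $a,b$, and put
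\[
\omega(x)=w(x)^\beta,\qquad Z=\sum_x\omega(x),\qquad \pi(x)=\omega(x)/Z .
\]
In general $\omega(x)$ is irrational and $Z$ is not a $\GapP$ function.

\subsection{A Single Trial}

Let $\delta\leq1/20$ be the reciprocal of an integer, and let $t$ be a polynomial bound with $w(x)\leq2^t$. Every non-zero $\omega(x)$ is at least $1$, and $Z\leq2^{n+ta}$. Set
\[
J=n+ta+\lceil\log_2(1/\delta)\rceil,\qquad
\ell=J+\lceil\log_2(1/\delta)\rceil,\qquad
\kappa=b(n+2)/\delta .
\]

\begin{definition}
\label{def:trial}
A \emph{trial} with threshold $T\in\{1,2,4,\dots,2^J\}$ proceeds as follows.
\begin{enumerate}
\item Choose $A\in\mathbb F_2^{\ell\times n}$ and $v\in\mathbb F_2^\ell$ uniformly. Let $U_x\in\{1,\dots,2^\ell\}$ be one plus the integer with binary expansion $Ax+v$. Put $c_x=\lfloor2^\ell/U_x\rfloor$ and define the \emph{score} $s(x)=\omega(x)c_x$.
\item The trial \emph{succeeds} if $\sum_xs(x)^\kappa\geq T^\kappa$.
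\item Its \emph{candidate} $\hat x\in\bits^n$ has $\hat x_i=1$ iff $\sum_x(-1)^{x_i}s(x)^\kappa<0$.
\end{enumerate}
\end{definition}

The power $\kappa$ serves two purposes. It lets an isolated top score dominate the sums, and it clears the denominator of $\beta$:
\[
s(x)^\kappa=w(x)^{a(n+2)/\delta}\,c_x^{\kappa}.
\]
If $a$, $b$ and $1/\delta$ are given in unary, this is a $\GapP$ function of $x$, the input and the coins $(A,v)$. Hence a trial consists of $n+1$ queries to $\PP$, none of which depends on the answer to another.

\begin{lemma}
\label{lem:trial}
If $T\geq Z/\delta$, then for every $x$,
\[
\Pr[\text{success and }\hat x=x]\geq(1-4\delta)\frac{\omega(x)}T,
\qquad
\Pr[\text{success}]\leq\frac1{1-\delta}\cdot\frac ZT .
\]
\end{lemma}
\begin{proof}
The $U_x$ are uniform and pairwise independent. For real $y>0$ we have $\Pr[c_x\geq y]=2^{-\ell}\lfloor2^\ell/\lceil y\rceil\rfloor$, and therefore
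\begin{equation}
\label{eq:tail}
\frac1y\Bigl(1-\frac1y-\frac y{2^\ell}\Bigr)\leq\Pr[c_x\geq y]\leq\frac1y .
\end{equation}
In particular $\Pr[s(x)\geq T']\leq\omega(x)/T'$ for all $T'>0$.

If the trial succeeds, some score is at least $2^{-n/\kappa}T\geq(1-\delta)T$. A union bound gives the second claim.

For the first claim, assume $\omega(x)>0$. The number $y=T/\omega(x)$ satisfies $1/\delta\leq y\leq2^J\leq\delta2^\ell$. By \eqref{eq:tail}, $\Pr[s(x)\geq T]\geq(1-2\delta)\omega(x)/T$. Condition on this event. By pairwise independence and a union bound, the probability that some $x'\neq x$ has $s(x')\geq T/2$ is at most $2Z/T\leq2\delta$. If there is no such $x'$, then
\[
\sum_{x'\neq x}s(x')^\kappa<2^{n-\kappa}T^\kappa<T^\kappa\leq s(x)^\kappa .
\]
So the trial succeeds, and the term of $x$ determines the sign of every sum in step~3. Thus $\hat x=x$. Finally, $(1-2\delta)^2\geq1-4\delta$.
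\end{proof}

\subsection{Sampling and Estimation}

We do not know $Z$, but there are only $J+1$ thresholds, so we can try all of them at once.

\begin{theorem}
\label{th:oneRound}
There is a probabilistic polynomial-time algorithm with one round of $\PP$ queries that receives $u$, together with $a$, $b$ and $1/\varepsilon$ in unary, and returns $\hat x$ and $\hat Z$ such that
\begin{enumerate}
\item $\Pr[\hat x=x]\geq(1-\varepsilon)\pi(x)$ for all $x$, so the law of $\hat x$ is within total variation distance $\varepsilon$ of $\pi$,
\item $|\hat Z-Z|\leq\varepsilon Z$ with probability at least $1-\varepsilon$.
\end{enumerate}
In particular, this applies to the $\beta$-posterior of every feasible program.
\end{theorem}
\begin{proof}
Run many independent trials for each threshold. The sample is the candidate of the first successful trial, in order of decreasing thresholds. The estimate comes from the largest threshold at which successes are frequent. The calculation is in Appendix~\ref{app:inference}.
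\end{proof}

\subsection{Inference in Stages}

Samples from one posterior are often used to set up the next inference problem.

\begin{definition}
Let $\beta>0$ be rational and $c\geq1$. A language is in $\mathsf{Inf}^c_\beta$ if it is decided with error at most $1/3$ by a probabilistic polynomial-time machine that works in $c$ stages. In each stage the machine submits a list of feasible programs and receives independent samples from their $\beta$-posteriors.
\end{definition}

\begin{theorem}
\label{th:staged}
$\mathsf{Inf}^c_\beta=\BPPP$ for every rational $\beta>0$ and every constant $c\geq1$.
\end{theorem}
\begin{proof}
Suppose the machine requests at most $m$ samples. Produce each by Theorem~\ref{th:oneRound} with $\varepsilon=1/(100m)$. This changes the acceptance probability by at most $1/100$ and takes $c$ rounds of queries. The majority of constantly many parallel runs has error at most $1/3$ again. Once the coins are part of the input, Proposition~\ref{prop:known}(1) puts the accepted language in $\PP$.

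Conversely, let $L\in\BPPP$ be given by $B\in\PP$. Choose $y$ at random and submit the program of Proposition~\ref{prop:known}(2) for $(u,y)$. Its $\beta$-posterior errs with probability at most $(\gamma/(1-\gamma))^\beta$, which is below $1/100$ for small $\gamma$. Repeat this constantly many times within one stage and take the majority.
\end{proof}

\section{The $p$-Norm Rule}
\label{sec:pnorm}

Fix a finite set of unitary gates that contains $X$, $H$ and Toffoli, and whose entries can be computed to $m$ bits in time $\poly(m)$. The results hold for every such set. We consider real $p>0$.

\begin{definition}[\cite{postbqp}]
The \emph{$p$-mass} of a set of basis states in the state $\sum_x\alpha_x\ket x$ is the sum of $|\alpha_x|^p$ over that set. A \emph{$p$-measurement} returns $x$ with probability $|\alpha_x|^p/\sum_y|\alpha_y|^p$. The class $\BQP_p$ consists of the languages decided with error at most $1/3$ by a uniform family of polynomial-size unitary circuits followed by one $p$-measurement. The first bit of the result is the answer.
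\end{definition}

A $p$-measurement of a product state gives independent results, and reversible classical gates only permute results. So errors can be reduced by majority, as usual.

\subsection{The Upper Bound}

Call $p$ \emph{approximable} if a rational number within $1/m$ of $p$ can be computed in time $\poly(m)$. All algebraic numbers are approximable.

\begin{theorem}
\label{th:upper}
If $p$ is approximable, then $\BQP_p\subseteq\BPPP$. For every $p>0$ we have $\BQP_p\subseteq\PP/\poly$.
\end{theorem}
\begin{proof}
Round the gates so that $|\alpha_x|^2$ becomes proportional to a $\GapP$ function. Then apply Theorem~\ref{th:oneRound} with a rational $\beta$ close to $p/2$. See Appendix~\ref{app:pnorm}.
\end{proof}

\begin{corollary}
\label{cor:equal}
Let $p>0$ and $p\neq2$.
\begin{enumerate}
\item $\BQP_p/\poly=\PP/\poly$.
\item If $p$ is approximable and the circuit may be chosen by a probabilistic polynomial-time machine, the resulting class is exactly $\BPPP$.
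\item If $p$ is approximable and \emph{(H)} holds, then $\BQP_p=\PP$.
\end{enumerate}
\end{corollary}
\begin{proof}
The lower bounds follow from $\PP\subseteq\BQP_p$ \cite[Theorem~6]{postbqp} and error reduction. The upper bounds in items~1 and~3 follow from Theorem~\ref{th:upper}. For item~2, the simulation in its proof first tosses the coins that choose the circuit.
\end{proof}

Some condition on $p$ is necessary in item~3. A circuit of constant size has acceptance probability $2^{2-p}/(1+2^{2-p})$: apply the gadget from the proof of Lemma~\ref{lem:compare} to a control qubit in state $\ket+$. Polynomially many copies estimate $p$ to inverse polynomial accuracy. If $p=\sum_{j\ge1}a_j8^{-j}$ for an uncomputable sequence $a_j\in\{1,2\}$, then $\BQP_p$ contains the undecidable language $\{1^{8^j}\mid a_j=2\}$.

\subsection{Separation from $\PP$}

We now show that the coins in Theorem~\ref{th:upper} cannot be removed by a relativising argument. The separating problem compares two $\ell_p$ norms.

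\begin{definition}
Let $D$ and $N$ be powers of two. A \emph{table} is a map $e:\bits\times[D]\times[N]\to\{\pm1\}$. Put
\[
z_{s,j}=\sum_{i\in[N]}e(s,j,i),\qquad F_s=\sum_{j\in[D]}|z_{s,j}|^p .
\]
The table is \emph{$s$-heavy} if $F_s>0$ and $F_s\geq\frac52F_{1-s}$.
\end{definition}

\begin{lemma}
\label{lem:compare}
Let $p\neq2$. There are uniform circuits of size $O(\log(DN))$, with one query to $e$, whose $p$-measurement returns the answer $s$ with probability at least $2/3$ whenever $e$ is $s$-heavy.
\end{lemma}

A $\PP$ machine sees a random table only through its low moments. The next lemma says that these do not determine the $p$-th absolute moment, even roughly.

\begin{lemma}
\label{lem:moments}
Let $p>0$ not be an even integer. For all large $n$, with $N=4^n$ and $d=2^{\lfloor\sqrt n\rfloor}$, there are distributions $\mu,\nu$ on the even integers in $[-N,N]$ such that
\[
\E_\mu z^i=\E_\nu z^i\quad(0\leq i\leq d),\qquad
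\E_\mu|z|^p>1,\qquad
\E_\mu|z|^p>3\,\E_\nu|z|^p .
\]
\end{lemma}

\begin{theorem}
\label{th:separation}
Let $p>0$ and $p\neq2$. If $p$ is an even integer, then $\BQP_p^{\mathcal O}=\PP^{\mathcal O}$ for every oracle $\mathcal O$. Otherwise there is an oracle $\mathcal O$ with $\BQP_p^{\mathcal O}\not\subseteq\PP^{\mathcal O}$.
\end{theorem}
\begin{proof}
The first part is \cite[Theorem~6]{postbqp}, whose proof relativises. For the second, draw the sums $z_{s,j}$ from $\mu$ on one side of the table and from $\nu$ on the other. Swapping the sides changes the answer with overwhelming probability, but does not change the expected gap of a $\PP$ machine. The details, and the proofs of both lemmas, are in Appendix~\ref{app:oracle}.
\end{proof}

Proposition~3 of the arXiv version of \cite{postbqp} asserts that $\PP$ is closed under bounded-error truth-table reductions. This would give $\BPPP=\PP$ and remove (H) from Corollary~\ref{cor:equal}. We do not use it. When the queries depend on coins, postselection changes the distribution of those coins. Since Theorem~\ref{th:upper} relativises, Theorem~\ref{th:separation} shows that the assertion fails relative to an oracle.

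\subsection{Separation from $\BPPP$}

For $p\geq1$, the other inclusion can be strict as well. So the coins in Corollary~\ref{cor:equal}(2) add power relative to an oracle.

\begin{proposition}
\label{prop:strict}
For every $p\geq1$ there is an oracle relative to which $\mathsf P^{\mathsf{NP}}\not\subseteq\BQP_p$, and hence $\BPPP\not\subseteq\BQP_p$.
\end{proposition}
\begin{proof}
We extend Beigel's argument for $\PP$ \cite{beigel} from polynomials to norms of polynomial maps, see Appendix~\ref{app:oracle}.
\end{proof}

\section{Examples}
\label{sec:example}

We apply the results to two kinds of inference task.

\subsection{Comparing Two Programs}
\label{sec:compare}

One use of observations proposed in \cite{guk} is to locate a bug by comparing a conditioned implementation with its intended behaviour. Let $S$ and $S'$ be feasible programs with $n$ output qubits. Let $w,w'$ be their functions from Lemma~\ref{lem:gap}, with sums $W,W'$. The total variation distance of their posteriors is
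\[
\Delta=\frac1{2WW'}\sum_x\Bigl(\bigl(w(x)W'-w'(x)W\bigr)^2\Bigr)^{1/2}.
\]
The square is a non-negative $\GapP$ function. One query tests whether it vanishes identically. In the same round, apply Theorem~\ref{th:oneRound} to it with $\beta=1/2$, and to $w$ and $w'$ with $\beta=1$. This gives $\Delta$ with \emph{relative} error $\varepsilon$, even if $\Delta$ and the probabilities of the observations are exponentially small.

The same quantity shows what an unconditional proof of $\BQP_1=\PP$ would entail. Let $C_0,C_1:\bits^m\to\bits^n$ be classical circuits whose output distributions have distance $\Delta$. Distinguishing $\Delta\geq0.9$ from $\Delta\leq0.1$ is complete for $\mathsf{SZK}$ \cite{sv}. Define a table with $D=2^n$ and $N=2^{m+2}$ as follows. For $i=(k,r,k')\in\bits\times\bits^m\times\bits$, let $e(1,x,i)$ be $(-1)^k$ if $C_k(r)=x$, and $(-1)^{k'}$ otherwise. On side $0$, let one block have sum $2^m$ and all others sum $0$. For $p=1$ we get $F_1/F_0=4\Delta$, so Lemma~\ref{lem:compare} gives $\mathsf{SZK}\subseteq\BQP_1$. To our knowledge $\mathsf{SZK}\subseteq\PP$ is open, and it fails relative to an oracle \cite{bouland}.

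\subsection{Entropies and Likely Outcomes}

Write $Z_\beta=\sum_xw(x)^\beta$. For fixed rational $\beta\neq1$, the R\'enyi entropy of order $\beta$ of the posterior is
\[
\frac{\log Z_\beta-\beta\log Z_1}{1-\beta}.
\]
One round of queries therefore gives it with additive error $\varepsilon$.

Large exponents find likely outcomes. For $\beta=(n+2)/\varepsilon$, the outcomes with $w(x)<2^{-\varepsilon}\max_yw(y)$ have total $\beta$-posterior at most $2^n2^{-(n+2)}=1/4$. So one round also finds, with constant probability, an outcome that is most likely up to a factor $2^{\varepsilon}$. In contrast, the exact version of this problem is $\mathsf{NP}^{\PP}$-complete already for classical Bayesian networks \cite{pd}.

\section{Conclusion}
\label{sec:conclusion}

For loop-free quantum programs with observations, sampling, tempering and comparing posteriors all reduce, with coins, to one round of $\PP$ queries. This places $\BQP_p$ in $\BPPP$ and answers Aaronson's question up to derandomisation. We have not proved $\BQP_p=\PP$ unconditionally for any new $p$, and Theorem~\ref{th:separation} shows that such a proof cannot relativise. It remains open whether Proposition~\ref{prop:strict} holds for $p<1$, and how the classes $\BQP_p$ for different $p$ compare relative to oracles.

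\begin{thebibliography}{99}

\bibitem{postbqp}
Scott Aaronson.
\newblock Quantum computing, postselection, and probabilistic polynomial-time.
\newblock {\em Proc. Royal Society A}, 461:3473--3482, 2005. arXiv:quant-ph/0412187.

\bibitem{agr}
Nima Anari, Ruiquan Gao, and Aviad Rubinstein.
\newblock Parallel sampling via counting.
\newblock In {\em STOC}, 2024.

\bibitem{ako}
Alexandr Andoni, Robert Krauthgamer, and Krzysztof Onak.
\newblock Streaming algorithms via precision sampling.
\newblock In {\em FOCS}, 2011.

\bibitem{bebel}
Joseph Bebel and Henry Yuen.
\newblock $\mathrm{BQP}_p=\mathrm{PP}$ for integer $p>2$, 2011. arXiv:1106.0572.

\bibitem{beigel}
Richard Beigel.
\newblock Perceptrons, PP, and the polynomial hierarchy.
\newblock {\em Computational Complexity}, 4:339--349, 1994.

\bibitem{bcgl}
Shai Ben-David, Benny Chor, Oded Goldreich, and Michael Luby.
\newblock On the theory of average case complexity.
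\newblock {\em J. Comput. Syst. Sci.}, 44(2), 1992.

\bibitem{bouland}
Adam Bouland, Lijie Chen, Dhiraj Holden, Justin Thaler, and Prashant~Nalini Vasudevan.
\newblock On the power of statistical zero knowledge.
\newblock In {\em FOCS}, 2017.

\bibitem{cavalar}
Bruno Cavalar, Eli Goldin, Matthew Gray, Peter Hall, Yanyi Liu, and Angelos Pelecanos.
\newblock On the computational hardness of quantum one-wayness, 2023. arXiv:2312.08363.

\bibitem{ez}
Hartmut Ehlich and Karl Zeller.
\newblock Schwankung von Polynomen zwischen Gitterpunkten.
\newblock {\em Mathematische Zeitschrift}, 86, 1964.

\bibitem{ermon}
Stefano Ermon, Carla Gomes, Ashish Sabharwal, and Bart Selman.
\newblock Taming the curse of dimensionality: Discrete integration by hashing and optimization.
\newblock In {\em ICML}, 2013.

\bibitem{ffk}
Stephen Fenner, Lance Fortnow, and Stuart Kurtz.
\newblock Gap-definable counting classes.
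\newblock {\em J. Comput. Syst. Sci.}, 48(1):116--148, 1994.

\bibitem{fr}
Lance Fortnow and Nick Reingold.
\newblock PP is closed under truth-table reductions.
\newblock {\em Information and Computation}, 124(1):1--6, 1996.

\bibitem{fortnowRogers}
Lance Fortnow and John Rogers.
\newblock Complexity limitations on quantum computation.
\newblock {\em J. Comput. Syst. Sci.}, 59(2), 1999.

\bibitem{guk}
Christina Gehnen, Dominique Unruh, and Joost-Pieter Katoen.
\newblock Bayesian inference in quantum programs.
\newblock In {\em ICALP}, volume 334 of {\em LIPIcs}, 2025.

\bibitem{irani}
Sandy Irani, Anand Natarajan, Chinmay Nirkhe, Sujit Rao, and Henry Yuen.
\newblock Quantum search-to-decision reductions and the state synthesis problem.
\newblock In {\em CCC}, 2022.

\bibitem{jvv}
Mark Jerrum, Leslie Valiant, and Vijay Vazirani.
\newblock Random generation of combinatorial structures from a uniform distribution.
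\newblock {\em Theoretical Computer Science}, 43, 1986.

\bibitem{jst}
Hossein Jowhari, Mert Sa\u{g}lam, and G\'abor Tardos.
\newblock Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems.
\newblock In {\em PODS}, 2011.

\bibitem{kvm}
Adam Klivans and Dieter van Melkebeek.
\newblock Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses.
\newblock {\em SIAM J. Comput.}, 31(5), 2002.

\bibitem{lns}
Oleg Lepski, Arkadi Nemirovski, and Vladimir Spokoiny.
\newblock On estimation of the $L_r$ norm of a regression function.
\newblock {\em Probability Theory and Related Fields}, 113, 1999.

\bibitem{mp}
Marvin Minsky and Seymour Papert.
\newblock {\em Perceptrons}.
\newblock MIT Press, 1969.

\bibitem{pd}
James Park and Adnan Darwiche.
\newblock Complexity results and approximation strategies for MAP explanations.
\newblock {\em J. Artificial Intelligence Research}, 21, 2004.

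\bibitem{sv}
Amit Sahai and Salil Vadhan.
\newblock A complete problem for statistical zero knowledge.
\newblock {\em J. ACM}, 50(2), 2003.

\bibitem{stockmeyer}
Larry Stockmeyer.
\newblock The complexity of approximate counting.
\newblock In {\em STOC}, 1983.

\bibitem{to}
Seinosuke Toda and Mitsunori Ogiwara.
\newblock Counting classes are at least as hard as the polynomial-time hierarchy.
\newblock {\em SIAM J. Comput.}, 21(2), 1992.

\bibitem{vv}
Leslie Valiant and Vijay Vazirani.
\newblock NP is as easy as detecting unique solutions.
\newblock {\em Theoretical Computer Science}, 47, 1986.

\end{thebibliography}

\appendix
\section{Appendix}
\label{sec:app}

\subsection{Proofs Concerning Inference}
\label{app:inference}

Proof of Lemma~\ref{lem:gap}:
\begin{proof}
A nondeterministic machine runs through $S$ and keeps a sign and a matrix unit $\ket y\!\bra{y'}$, initially $+1$ and $\rho_0$. To \emph{abandon} a path means to split it into one accepting and one rejecting path.
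\begin{itemize}
\item At $X$, CNOT or Toffoli, the machine applies the gate to both $y$ and $y'$.
\item At $H$ on $q$, it guesses new values $k,k'$ for $y_q,y'_q$ and multiplies the sign by $(-1)^{y_qk+y'_qk'}$.
\item At $q:=0$, an observation of $q$ or a measurement of $q$, it abandons the path if $y_q\neq y'_q$. Otherwise it respectively sets both bits to $0$, abandons the path if they differ from the observed value, or enters the branch $S_{y_q}$.
\end{itemize}
At the end it abandons the path unless $y=y'$ and the output register of $y$ holds $x$. If the path has executed $h'$ Hadamard gates, it contributes its sign times $2^{-h'}$ to $tr(P_x\sem S(\rho_0))$. The machine splits it into $2^{h(S)-h'}$ paths, which accept iff the sign is positive. The gap is $2^{h(S)}L_S(x)$.
\end{proof}

Proof of Theorem~\ref{th:oneRound}:
\begin{proof}
Let $\delta=\varepsilon/20$. For each of the $J+1$ thresholds, run $R=(J+1)/\delta^5$ independent trials. All queries depend only on the input and the coins, so they form one round of polynomial size.

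Let $q_T$ be the success probability at threshold $T$, and let $T^*$ be the least power of two with $T^*\geq Z/\delta$. Then $T^*\leq2^J$ and $Z/T^*>\delta/2$. For $T\geq T^*$, Lemma~\ref{lem:trial} gives
\begin{equation}
\label{eq:q}
(1-4\delta)Z\leq Tq_T\leq\frac Z{1-\delta},
\qquad
\Pr[\hat x=x\mid\text{success}]\geq(1-5\delta)\pi(x).
\end{equation}
In particular $q_{T^*}\geq(1-4\delta)\delta/2\geq0.4\,\delta$.

\begin{enumerate}
\item List the trials by decreasing threshold and return the candidate of the first successful one, or $0^n$ if there is none. All trials at $T^*$ fail with probability at most $e^{-0.4\delta R}\leq\delta$. So with probability at least $1-\delta$, the first success has a threshold $T\geq T^*$. The trials are independent. Hence, given which trial is the first success, its candidate has the conditional distribution in \eqref{eq:q}. The algorithm returns $x$ with probability at least $(1-\delta)(1-5\delta)\pi(x)\geq(1-\varepsilon)\pi(x)$.

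\item Let $f_T$ be the fraction of successful trials at $T$. Return $\hat Z=Tf_T$ for the largest $T$ with $f_T\geq\delta/4$, or $0$ if there is none. By Chebyshev's inequality, $|f_T-q_T|\leq\delta^2$ for all $T$, except with probability at most $(J+1)/(4R\delta^4)\leq\delta$.

Assume these inequalities. Then $f_{T^*}\geq0.4\,\delta-\delta^2\geq\delta/4$, so the chosen $T$ is at least $T^*$. It satisfies $|f_T-q_T|\leq\delta^2\leq4\delta f_T$. Together with \eqref{eq:q},
\[
1-8\delta\leq\frac{1-4\delta}{1+4\delta}\leq\frac{\hat Z}Z\leq\frac1{(1-\delta)(1-4\delta)}\leq1+8\delta .
\]
\end{enumerate}
For programs, take $w$ from Lemma~\ref{lem:gap}. The factor $2^{h(S)}$ cancels in $\pi$.
\end{proof}

\subsection{Proofs Concerning the $p$-Norm Rule}
\label{app:pnorm}

Proof of Theorem~\ref{th:upper}:
\begin{proof}
Let the circuit for input $u$ have $k$ gates on $n$ qubits and final state $\alpha$. Constants may depend on $p$ and on the gate set.

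\emph{Rounding the gates.} Replace each gate by a matrix with entries in $2^{-m}\mathbb Z[i]$ at operator distance $O(2^{-m})$. For $m\geq\log_2k$, the resulting vector $\tilde\alpha$ satisfies $\|\alpha-\tilde\alpha\|_2=O(k2^{-m})$. Summing over paths gives $\tilde\alpha_x=2^{-mk}(g(x)+ig'(x))$ with $g,g'\in\GapP$. So $w=g^2+g'^2$ is a non-negative $\GapP$ function proportional to $|\tilde\alpha_x|^2$.

For $y,y'\in[0,2]$ we have $|y^p-y'^p|=O(|y-y'|^{\min(p,1)})$. Some amplitude of $\alpha$ has modulus at least $2^{-n/2}$, so $\sum_x|\alpha_x|^p\geq2^{-np/2}$. The distributions proportional to $|\alpha_x|^p$ and to $w(x)^{p/2}$ therefore have total variation distance at most
\[
\frac{\sum_x\bigl||\alpha_x|^p-|\tilde\alpha_x|^p\bigr|}{\sum_x|\alpha_x|^p}
=O\bigl(2^{n+np/2}(k2^{-m})^{\min(p,1)}\bigr).
\]
This is at most $1/100$ for a suitable $m=O(n+\log k)$.

\emph{Rounding the exponent.} Let $w\leq2^t$, where $t$ is a polynomial in $|u|$. Choose positive integers $a,b=O(t)$ such that $\beta=a/b$ satisfies $|\beta-p/2|\leq1/(400t)$. Every non-zero value of $w$ lies in $[1,2^t]$, so $w^\beta$ and $w^{p/2}$ differ by a factor of at most $2^{1/400}$. The normalised distributions have distance at most $1-2^{-1/200}<1/100$.

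\emph{Simulation.} Sample by Theorem~\ref{th:oneRound} with $\varepsilon=1/100$ and return the first bit. The error is at most $1/3+3/100$, and the majority of parallel runs reduces it. Once the coins, $a$ and $b$ are part of the input, the accepted language is in $\PP$ by Proposition~\ref{prop:known}(1).

If $p$ is approximable, then $a$ and $b$ can be computed in polynomial time, and the original language is in $\BPPP$. For arbitrary $p$, reduce the error below $2^{-|u|}$. Some choice of coins is then correct for all inputs of length $|u|$. Give these coins, $a$ and $b$ as advice.
\end{proof}

\subsection{Proofs Concerning Oracles}
\label{app:oracle}

Proof of Lemma~\ref{lem:compare}:
\begin{proof}
Identify $[N]$ with bit strings. Prepare the uniform superposition over $(s,j,i)$, apply the phase $e(s,j,i)$, and apply Hadamard gates to the register $i$. The amplitude of $\ket{s,j,0}$ is now $z_{s,j}/(N\sqrt{2D})$. Compute a flag that marks $i=0$. Within the flagged part, the $p$-mass of each value $s$ is proportional to $F_s$.

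For a heavy table, the flagged part has $p$-mass at least $(N\sqrt{2D})^{-p}$. The unflagged part has $p$-mass at most $2DN$. We shift mass to the flagged part as in \cite{postbqp}, using the following gadget.

Take a control qubit and two fresh qubits in state $\ket{00}$. Apply $H\otimes H$ to the fresh qubits, then a doubly controlled $Z$ to all three, then $H\otimes H$ again. If the control is $0$, the fresh qubits return to $\ket{00}$. If it is $1$, they end in
\[
\tfrac12(\ket{00}+\ket{01}+\ket{10}-\ket{11}).
\]
So the gadget multiplies the $p$-mass of each basis state with control $1$ by $2^{2-p}$.

Use the flag as control if $p<2$, and its negation if $p>2$. After $O(\log(DN))$ gadgets, the flagged part carries at least $99\%$ of the $p$-mass. An $s$-heavy table then yields $s$ with probability at least $0.99\cdot\frac57>\frac23$.
\end{proof}

Proof of Lemma~\ref{lem:moments}:
\begin{proof}
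Let $G$ be the set of even integers in $[-N,N]$. We first show that for large $n$, no real polynomial $Q$ of degree at most $d$ satisfies
\begin{equation}
\label{eq:approx}
\bigl|Q(z)-|z|^p\bigr|\leq\tfrac12(|z|^p+1)\qquad\text{for all }z\in G .
\end{equation}
Suppose that $Q$ does. Replacing it by $(Q(z)+Q(-z))/2$, we may assume that $Q$ is even. For $R\in\{2d^2,N\}$ we have $|Q|\leq2R^p$ on $G\cap[-R,R]$. By Lemma~\ref{lem:grid},
\begin{equation}
\label{eq:derivatives}
|Q^{(i)}|\leq4R^p(d^2/R)^i\qquad\text{on }[-R,R].
\end{equation}
Let $k\geq0$ be the integer with $2k<p<2k+2$, and let $z_0=2^n=\sqrt N$. Expand $Q(z_0)$ around $0$ to order $2k+1$. The odd terms vanish. Bound the remaining terms by \eqref{eq:derivatives} with $R=2d^2$, and the Lagrange remainder by \eqref{eq:derivatives} with $R=N$. This gives
\[
\frac{|Q(z_0)|}{z_0^p}\leq 12\,(2d^2)^p\,z_0^{2k-p}+4\,d^{4k+4}\,z_0^{p-2k-2}.
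\]
Both exponents of $z_0$ are negative and $d=z_0^{o(1)}$, so the right-hand side tends to $0$. But \eqref{eq:approx} gives $Q(z_0)\geq(z_0^p-1)/2$, a contradiction.

Now equip $\mathbb R^G$ with the norm $\|f\|=\max_z|f(z)|/(|z|^p+1)$. We have shown that the distance from $|z|^p$ to the subspace of polynomials of degree at most $d$ exceeds $1/2$. By duality there is $\sigma:G\to\mathbb R$ with
\[
\sum_z\sigma(z)z^i=0\quad(0\leq i\leq d),\qquad
\sum_z|\sigma(z)|(|z|^p+1)=1,\qquad
\sum_z\sigma(z)|z|^p>\tfrac12 .
\]
The positive and negative parts $\sigma^+,\sigma^-$ have the same mass $\theta>0$. Put $A^\pm=\sum_z\sigma^\pm(z)|z|^p$. Then $A^++A^-+2\theta=1$ and $A^+>A^-+\frac12$. Hence $A^-<\frac14$ and $\theta<\frac14$, so $A^+>3A^-$ and $A^+>\theta$. Take $\mu=\sigma^+/\theta$ and $\nu=\sigma^-/\theta$.
\end{proof}

Proof of the second part of Theorem~\ref{th:separation}:
\begin{proof}
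For each $n$, the oracle stores a table with $N=4^n$ and $D=N^{\lceil2p\rceil+1}$, at addresses of length $O(n)$. Every table will be $0$-heavy or $1$-heavy. By Lemma~\ref{lem:compare}, the language
\[
L=\{1^n\mid\text{the $n$-th table is $1$-heavy}\}
\]
is then in $\BQP_p^{\mathcal O}$.

Consider a $\PP$ oracle machine with binary branching and polynomial time bound $t=t(n)$. We claim that for large $n$, however the other tables are fixed, it errs on $1^n$ for some heavy $n$-th table. Let $g(e)$ be twice its gap minus one. This is a multilinear polynomial of degree at most $t$ in the entries of $e$, and $|g|\leq2^{t+2}$. If the machine accepts then $g\geq1$, and otherwise $g\leq-1$.

For $s\in\bits$, define a distribution $\mathcal D_s$ on tables. Draw all $z_{s,j}$ from $\mu$ and all $z_{1-s,j}$ from $\nu$, independently. Then fill each block uniformly subject to its sum. The expectation of a monomial factors over the blocks. By symmetrisation, each factor is the expectation of a polynomial of degree at most $t\leq d$ in the sum of that block. It is the same under $\mu$ and $\nu$, so
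\begin{equation}
\label{eq:equal}
\E_{\mathcal D_0}\,g=\E_{\mathcal D_1}\,g .
\end{equation}

Let $\lambda=\E_\mu|z|^p>1$. The terms of $F_0$ and $F_1$ lie in $[0,N^p]$, and $D\geq N^{2p+1}$. By Hoeffding's inequality, a table drawn from $\mathcal D_s$ satisfies
\[
F_s/D\geq\lambda-0.01\geq0.99\lambda,\qquad
F_{1-s}/D\leq\lambda/3+0.01\leq0.35\lambda,
\]
except with probability at most $\eta=2\exp(-N/5000)$. Such a table is $s$-heavy. If the machine were correct on all heavy tables, we would have
\[
\E_{\mathcal D_1}\,g\geq1-\eta-\eta2^{t+2}>0,\qquad
\E_{\mathcal D_0}\,g\leq-(1-\eta)+\eta2^{t+2}<0
\]
for large $n$. This contradicts \eqref{eq:equal} and proves the claim.

To build the oracle, start with arbitrary heavy tables and enumerate the clocked $\PP$ oracle machines. For each machine, choose a large $n$ whose table is not yet frozen, and replace that table by a heavy one on which the machine errs. Then freeze this table and the finitely many tables that the machine can query on $1^n$. In the limit no machine decides $L$.
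\end{proof}

Proof of Proposition~\ref{prop:strict}:
\begin{proof}
For each $n$, the oracle stores a string $y$ of $N=2^n$ blocks with $N$ bits each. The answer on $1^n$ is the parity of the largest index of a non-zero block, and $0$ if there is none. Binary search puts this language in $\mathsf P^{\mathsf{NP}}$.

Fix the rest of the oracle. Suppose that a circuit with at most $t=\poly(n)$ gates and qubits is correct for all $y$, where $n$ is large. Let $V_s(y)$ be the part of its final state whose first bit is $s$. The entries of $V_s$ are polynomials of degree at most $t$ in $y$. If the answer on $y$ is $s$, then
\begin{equation}
\label{eq:dominant}
\|V_s(y)\|_p^p\geq2\,\|V_{1-s}(y)\|_p^p,
\qquad
\tfrac23\,2^{-tp/2}\leq\|V_s(y)\|_p^p\leq2^t .
\end{equation}

Let $y$ have largest non-zero block $j<N$, with $j=0$ for $y=0$, and let $s$ be its answer. Put $\gamma=2^{-1/(2p)}$. We claim that some non-zero setting of block $j+1$ gives a string $y'$ with $\|V_s(y')\|_p\geq\gamma\|V_s(y)\|_p$.

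Suppose not. Since $p\geq1$, there is a linear functional $\varphi$ of norm one with $\varphi(V_s(y))=\|V_s(y)\|_p$. As a function of block $j+1$, the polynomial $\operatorname{Re}\varphi(V_s(\cdot))/\|V_s(y)\|_p$ is $1$ at zero and has modulus at most $\gamma$ elsewhere. Symmetrisation yields a polynomial $Q$ of degree at most $t$ with $Q(0)=1$ and $|Q(k)|\leq\gamma$ for $k=1,\dots,N$. Lemma~\ref{lem:grid} on $[0,N]$ gives $1-\gamma\leq|Q(0)-Q(1)|\leq4t^2/N$, which is false for large $n$.

The answer on $y'$ is $1-s$. By the claim and \eqref{eq:dominant},
\[
\|V_{1-s}(y')\|_p^p\geq2\gamma^p\,\|V_s(y)\|_p^p=\sqrt2\,\|V_s(y)\|_p^p .
\]
Starting from $y=0$ and repeating this $N$ times multiplies the $p$-mass of the correct answer by at least $2^{N/2}$. This contradicts the bounds in \eqref{eq:dominant}. So every uniform circuit family errs for some $y$ at every large length, and we diagonalise as in the previous proof. The last assertion follows from Proposition~\ref{prop:known}(3).
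\end{proof}

\end{document}
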